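\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\def\e{\epsilon}
\def\ta{\langle t\rangle}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\w{\mathsf{w}}
\def\Lip{\mathrm{Lip}}
\def\dbar{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Resonance Theory for Degenerate Eigenvalues\\ without the Fermi Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the exponential law for a perturbed embedded or threshold eigenvalue of any finite multiplicity. If the self-energy is Lipschitz, the error is $O(\e^2)$ for all times, whatever the widths of the resonances, and no weaker modulus of continuity suffices. For H\"older regularity of any order $\eta>0$ the remainder is $O(\e^2t^{1-\eta})$, which is optimal. When $\eta>1$ the uniform estimate holds with a contraction semigroup and with a constant independent of the multiplicity, which may be infinite. This last statement fails at $\eta=1$.
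\end{abstract}

\section{Introduction and results}

\subsection{General remarks}
An eigenvalue of $H_0$ lying in the continuous spectrum is expected to turn into a group of resonances of $H=H_0+\e W$. In the time dependent picture this means that the evolution compressed to the unperturbed eigenspace, $Pe^{-itH}P$, stays close to a semigroup $e^{-ith}$ for all $t\ge0$.

Hunziker \cite{Hu} obtained such a law, with error $O(\e^2)$, for dilation analytic Hamiltonians. Theories that avoid analyticity were developed in \cite{Or,SW,MS}. Costin and Soffer \cite{CS} treat a simple eigenvalue under local decay of order $t^{-1-\eta}$. They require the width $\Gamma$ to be positive if $\eta>1$, and large compared with $\e^{2/(1-\eta)}$ if $\eta<1$. Their remainders are $O(\e^2t^{1-\eta})$ in the first case and, for $t\Gamma$ fixed, $O(\e^2\Gamma^{\eta-1})$ in the second.

Later work on simple eigenvalues went in two directions. Cattaneo, Graf and Hunziker \cite{CGH} assume the Fermi golden rule and obtain the remainder $O(\e^2|\log\e|\,t^{-n})$ for a self-energy of class $C^{n+1}$. Jensen and Nenciu \cite{JN1}, with a refinement by Cornean, Jensen and Nenciu \cite{CJN}, obtain the uniform error $O(\e^2)$ with no condition on $\Gamma$, provided the resolvent has a Dini continuous derivative. It is suggested in \cite{CJN} that this regularity is optimal. For H\"older regularity see also \cite{JN1,AP}, and for non-exponential laws near thresholds see \cite{DJN}.

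The degenerate case is considerably harder, as \cite{CJN} points out. The matrix $h$ need not be normal, and its widths may be of unrelated sizes, some of them zero. A bound that is uniform in time must resolve the slowest of these scales, so no fixed order of perturbation theory is enough. Degenerate eigenvalues are studied without analyticity in \cite{Or,MS,JN2,Me}. To our knowledge, the existing results that are uniform in time all need some nondegeneracy of the level shift operator.

\subsection{Outline of new results}
We extend the main theorem of \cite{CS} in three ways.

First, we allow any finite multiplicity and drop the resonance condition. A single estimate, (\ref{main}) below, covers all $\eta>0$ and all times. It needs only H\"older regularity of the self-energy. Even for a simple eigenvalue it removes the logarithm and the golden rule from the bound of \cite{CGH}.

Second, we find the exact regularity needed for an exponential law with no condition on the widths: it is Lipschitz continuity. In particular the Dini condition of \cite{CJN} is unnecessary. The remainder $\e^2t^{1-\eta}$ and the threshold $\e^{2/(1-\eta)}$ are shown to be optimal.

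Third, for $\eta>1$ we remove all dependence on the multiplicity $N$. This follows from a nonperturbative result, Proposition~\ref{stab}: a compressed unitary group with small memory is close to a contraction semigroup. At $\eta=1$ the constant must grow at least like $\log N$.

\section{Main results}
Let $H_0$ be self-adjoint on a Hilbert space $\mathcal H$, with an eigenvalue that we place at $0$. Let $P$ be its eigenprojection, $Q=I-P$, $\cP=\Ran P$ and $N=\dim\cP\le\infty$. The perturbation $W$ is symmetric and, as in \cite{CS}, may depend on $\e$. We write $H=H_0+\e W$ and $\ta=(1+t^2)^{1/2}$.

Fix a bounded open interval $\Delta\ni0$ and put $\Omega=\Delta+i(0,1)$. Fix also $g\in C_c^\infty(\Delta)$ with $0\le g\le1$ and $g=1$ near $0$. We study the following operators on $\cP$:
\[
T(t)=Pe^{-itH}P,\qquad T_g(t)=Pe^{-itH}g(H)P .
\]

\subsection{Hypotheses}
Write $\eta=n+\alpha$, with $n\ge0$ an integer and $0<\alpha\le1$, and put $\eta_1=\min(\eta,1)$. Let $\Lip_\eta$ be the space of holomorphic operator valued functions on $\Omega$ whose derivatives of order at most $n$ are bounded, and whose $n$-th derivative is H\"older continuous of order $\alpha$. The norm is the sum of these bounds. Thus $\eta=1$ means Lipschitz. We assume, with $K$ independent of $\e$:

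\medskip
\noindent({\bf H1}) $H$ is self-adjoint on the domain of $H_0$, and $\|WP\|\le K$.

\smallskip
\noindent({\bf H2}) The self-energy $F(z)=(QWP)^*(z-QHQ)^{-1}QWP$ has norm at most $K$ in $\Lip_\eta$.

\medskip
\noindent Proposition~\ref{local} derives these from assumptions on $H_0$ and $W$ of the kind made in \cite{CS}.

\begin{Theorem}\label{T1}
Assume {\bf(H1)}, {\bf(H2)} with $\eta>0$ and $N<\infty$. There are positive constants $C,C_1,\e_0$, depending only on $N,\eta,K,\Delta,g$, such that the following holds for $0<\e<\e_0$. There is an operator $h$ on $\cP$ with $\sup_{t\ge0}\|e^{-ith}\|\le C$ and
\begin{equation}\label{hexp}
\|h-\e PWP-\e^2F(i0)\|\le C\e^{2+\eta_1},
\end{equation}
which has the properties below. Let $\Gamma\ge0$ be the smallest of the widths $-\Im\omega$, $\omega\in\sigma(h)$. Put $\Gamma_*=0$ if $\eta<1$ and $\Gamma<C_1\e^{2/(1-\eta)}$, and $\Gamma_*=\Gamma$ in all other cases.

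\smallskip
\noindent a) For all $t\ge0$,
\begin{equation}\label{main}
\|T_g(t)-e^{-ith}Z\|\le C\,\frac{\e^2\ta^{1-\eta}}{1+\Gamma_*t}.
\end{equation}
Here $Z=I$ if $\eta\le1$. If $\eta>1$, then $Z$ is independent of $t$ and $\|Z-I\|\le C\e^2$.

\smallskip
\noindent b) Without the cutoff,
\[
\sup_{t\ge0}\|T(t)-e^{-ith}\|\le
\begin{cases}C\e^2,&\eta\ge1,\\ C\e^2\Gamma^{\eta-1},&\eta<1,\ \Gamma_*>0.\end{cases}
\]

\noindent c) Suppose that $QHQ$ is purely absolutely continuous in $\Delta$. If $\Gamma_*>0$, so is $H$. If $\eta\ge1$, then $H$ has no singular continuous spectrum in $\Delta$, and its eigenvalues there are the real eigenvalues of $h$, with the same multiplicities.
\end{Theorem}

\begin{Theorem}\label{T2}
Assume {\bf(H1)}, {\bf(H2)} with $\eta>1$ and $N\le\infty$. There is a strongly continuous contraction semigroup $S(t)$ on $\cP$ such that
\[
\sup_{t\ge0}\|T(t)-S(t)\|\le C\e^2,
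\]
where $C$ depends only on $\eta$, $K$ and $\Delta$.
\end{Theorem}

\subsection{Sketch of the proofs}
Section~\ref{S3} encloses the resonances in disjoint discs whose radii are comparable to their distances from the real axis. In Section~\ref{S4} we replace the self-energy on each disc by a Taylor polynomial, as is done for one resonance in \cite{CGH}. The resulting polar parts define $h$ and give a factorization of the inverse of $P(z-H)^{-1}P$. This is a low regularity relative of the matrix preparation theorem \cite{De}. Theorem~\ref{T1} then follows by an integration by parts if $\eta\le1$, and by a pseudoanalytic extension \cite{Dy} if $\eta>1$.

Theorem~\ref{T2} is proved independently in Section~\ref{S5}. We factor $T(t+s)-T(t)T(s)$ by Peller's dyadic method \cite{Pe}. We then obtain the semigroup as a quotient of an isometric semigroup by an invariant subspace, an idea taken from Hankel norm approximation \cite{AAK,TV}. Stability of approximate representations goes back to \cite{Kz,Jo}.

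\subsection{Further results}
The next two statements are proved in Section~\ref{S6}.

\begin{Proposition}\label{sharp}
(i) Let $0<s\le1$ and $0<b\le s/5$. There is a model with $N=1$, $\e^2\|WP\|^2=bs$ and $\e^2F(z)=bs/(z+is)$ such that, for all $Z,\omega\in\CC$,
\[
\max_{t\in\{1/s,\,2/s,\,3/s\}}|T(t)-Ze^{-i\omega t}|\ge \frac{b}{125\,s}.
\]
(ii) For each even $N$ there are $H_0$ and $W$, independent of $\e$, which satisfy {\bf(H1)}, {\bf(H2)} with $\eta=1$ and an absolute constant $K$, and for which
\[
\liminf_{\e\to0}\ \e^{-2}\inf_S\,\sup_{t\ge0}\|T(t)-S(t)\|\ge c\log N .
\]
The infimum is over all semigroups on $\cP$, and $c>0$ is absolute.
\end{Proposition}

\begin{Proposition}\label{local}
Let $\w$ be bounded, self-adjoint and injective, for instance $\w=\langle x\rangle^{-\sigma}$. Suppose that $H$ is self-adjoint on the domain of $H_0$, that $\w(z-H_0)^{-1}Q\w\in\Lip_\eta$, and that $W(H_0+c)^{-1}=\w\mathcal W\w$ for some fixed $c$, with $\mathcal W$ bounded uniformly in $\e$. For small $\e$, {\bf(H1)} and {\bf(H2)} hold and $QHQ$ is purely absolutely continuous in $\Delta$. If $N<\infty$, then for $t\ge0$
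\begin{equation}\label{data}
\big\|\w\big(e^{-itH}g(H)-e^{-ith}P\big)\w\big\|\le C\Big(\ta^{-\eta_1}+\frac{\e+\e^2\ta^{1-\eta_1}}{1+\Gamma_*t}\Big).
\end{equation}
\end{Proposition}

\section{Decomposition and isolation of the resonances}\label{S3}
Put $A=\e PWP$, $V=\e QWP$, $B=QHQ$ and $\Sigma=\e^2F$. The Feshbach formula reads
\[
G(z):=P(z-H)^{-1}P=M(z)^{-1},\qquad M(z)=z-A-\Sigma(z),\qquad \Im z\ne0 .
\]
We have $\Sigma(\bar z)=\Sigma(z)^*$, and $\Im\Sigma(z)\le0$ for $\Im z>0$. On $\overline\Omega$ the function $\Sigma$ has modulus of continuity $m(s)=K\e^2s^{\eta_1}$.

Fix a compact interval $\Delta_0\subset\Delta$ whose interior contains the support of $g$. Fix $0<y_0<1/4$ with $\Delta_0+[-2y_0,2y_0]\subset\Delta$. For $x\in\Delta_0$ and $0<y\le2y_0$, Cauchy's estimates give
\begin{equation}\label{cauchy}
\|\Sigma'(x+iy)\|\le m(y)/y,\qquad \|\Sigma^{(n+1)}(x+iy)\|\le C\e^2y^{\alpha-1}.
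\end{equation}

In this section and the next, $N<\infty$ and $\e$ is small. Let $L_0>0$ be a small number depending only on $N$ and $\eta$. Constants that multiply powers of $L$ below depend only on $N$ and $\eta$, so $L_0$ can be chosen after them. We introduce a damping $\gamma$ as follows.
\begin{itemize}
\item If $\eta<1$, put $L=L_0$ and $\gamma=(K\e^2/L_0)^{1/(1-\eta)}$.
\item If $\eta\ge1$, put $L=K\e^2$ and take any $\gamma\in(0,\e^2)$. We shall let $\gamma\to0$ later.
\end{itemize}
In both cases $m(\gamma)=L\gamma$, $L\le L_0$ and $\gamma\le C\e^2$. Define
\[
f(z)=A+\Sigma(z+i\gamma)-i\gamma .
\]
For $x\in\Delta_0$ we have $\Im f(x)\le-\gamma$, $\|f(x)\|\le C\e$ and $\|f'(x)\|\le L$.

We need an elementary bound for dissipative matrices; see \cite{DS} for related estimates.

\begin{Lemma}\label{diss}
Let $b$ be an $N\times N$ matrix with $\Im b\le0$ and eigenvalues $\beta_j$. Let $a>0$ and $0<\theta\le1$. If $|z-\beta_j|\ge\max(a,\theta|\Im\beta_j|)$ for all $j$, then $\|(z-b)^{-1}\|\le C_N\theta^{1-N}/a$.
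\end{Lemma}
\begin{proof}
In a Schur basis $b=\diag(\beta_j)+\nu$, with $\nu$ strictly triangular. The $2\times2$ minors of $-\Im b\ge0$ give $|\nu_{jk}|^2\le4|\Im\beta_j||\Im\beta_k|$. Put $\mathsf D=\diag((z-\beta_j)^{-1/2})$. The entries of $\mathsf D\nu\mathsf D$ are at most $2/\theta$ in modulus, and $(z-b)^{-1}=\mathsf D\sum_{k<N}(\mathsf D\nu\mathsf D)^k\,\mathsf D$.
\end{proof}

List the eigenvalues of $f(x)$, $x\in\Delta_0$, as continuous functions $\omega_1(x),\dots,\omega_N(x)$ \cite[Theorem II.5.2]{Ka}. By the intermediate value theorem there is $x_j$ with $\Re\omega_j(x_j)=x_j$. Put
\[
\omega_j=\omega_j(x_j)=x_j-i\Gamma_j,\qquad \Gamma_0=\min_{1\le j\le N}\Gamma_j .
\]
Then $\Gamma_0\ge\gamma$ and $|\omega_j|\le C\e$.

\begin{Lemma}\label{loc}
For $x\in\Delta_0$ we have $|\omega_j(x)-\omega_j|\le CL^{1/N}|x-\omega_j|$.
\end{Lemma}
\begin{proof}
Let $a=|x-x_j|>0$ and $\theta=(2C_NL)^{1/N}\le1/2$. Put $\beta_k=\omega_k(x_j)$ and $\mu_k=\max(a,|\Im\beta_k|)$. If $z$ lies outside all the discs $|z-\beta_k|<\theta\mu_k$, Lemma~\ref{diss} gives $\|(z-f(x_j))^{-1}\|\le1/(2La)$. Such a $z$ is not an eigenvalue of $f(x')$ for any $x'$ between $x_j$ and $x$. Hence $\omega_j(x)$ and $\omega_j=\beta_j$ lie in the same component of the union of these discs.

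If the discs with indices $k,k'$ meet, then $|\mu_k-\mu_{k'}|\le\theta(\mu_k+\mu_{k'})$, so $\mu_{k'}\le3\mu_k$. The component therefore has diameter at most $2N3^N\theta\mu_j$. Finally $\mu_j\le|x-\omega_j|$.
\end{proof}

Let $D_l^k$ be the open disc with centre $\omega_l$ and radius $kr\Gamma_l$. We can choose $r\in[9^{-N},1/9]$ and $\mathcal J\subset\{1,\dots,N\}$ so that
\begin{equation}\label{discs}
\text{the discs $D_l^4$, $l\in\mathcal J$, are disjoint, and the discs $D_l^1$, $l\in\mathcal J$, cover all the $\omega_j$.}
\end{equation}
To see this, start with all indices and $r=9^{-N}$. If two discs $D^4$ meet, delete the index of the smaller one and multiply $r$ by $9$. The covering property is preserved, and the process stops after at most $N-1$ steps. From now on $l,l'\in\mathcal J$.

Let $z=x+iy$, with $x\in\Delta_0$, lie outside all the $D_l^2$. By (\ref{discs}), $|z-\omega_j|\ge c\Gamma_j$ for every $j$. Hence
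\begin{equation}\label{dist}
|z-\omega_j|\ge c\,(|x-x_j|+|y|+\Gamma_j).
\end{equation}
By Lemma~\ref{loc}, $|z-\omega_j(x)|\ge\frac12|z-\omega_j|$ and $|\Im\omega_j(x)|\le C|z-\omega_j|$. With $d(z)=\min_j|z-\omega_j|$, Lemma~\ref{diss} and (\ref{dist}) give
\begin{equation}\label{res}
\|(z-f(x))^{-1}\|\le \frac C{d(z)},\qquad \int \frac{dx}{d(x+iy)^2}\le\frac C{|y|+\Gamma_0}.
\end{equation}
The integral is over those $x$ for which $x+iy$ lies outside the discs $D_l^2$.

\section{Finite multiplicity}\label{S4}

\subsection{Definition of $h$ and $\Gamma$}
Let $p_l$ be the Taylor polynomial of $f$ at $x_l$ of degree $n$; it is constant if $\eta\le1$. Put $M_l(w)=w-p_l(w)$. On $\overline{D_l^4}$,
\begin{equation}\label{taylor}
\|p_l'(w)\|\le CL,\qquad \|p_l(w)-f(x_l)\|+\|f(x_l)-f(\Re w)\|\le CL\Gamma_l .
\end{equation}
By (\ref{dist}), (\ref{res}) and a Neumann series, $\|M_l(w)^{-1}\|\le C/\Gamma_l$ on $\overline{D_l^4}\setminus D_l^2$. The same bound holds along the segment joining $M_l(w)$ to $w-f(x_l)$. The number of zeros of $\det M_l$ in $D_l^2$ thus equals the number of eigenvalues of $f(x_l)$ there. By Lemma~\ref{loc} and (\ref{discs}), this is the number of $j$ with $\omega_j\in D_l^1$. So each disc contains a zero, and there are $N$ zeros in all.

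Write $\oint_l$ for $(2\pi i)^{-1}\oint_{\partial D_l^3}$. For $z$ outside the closed discs $\overline{D_l^3}$ define
\[
G_r(z)=\sum_l\oint_l\frac{M_l(w)^{-1}}{z-w}\,dw,\qquad \Pi=\sum_l\oint_lM_l(w)^{-1}dw .
\]
The rational function $G_r$ is the sum of the principal parts of the $M_l^{-1}$ in the discs. For any matrix $b$ we have $z-b=M_l(w)+(z-w)+(p_l(w)-b)$, and therefore
\begin{equation}\label{key}
(z-b)G_r(z)=\Pi+\sum_l\oint_l\frac{p_l(w)-b}{z-w}\,M_l(w)^{-1}dw .
\end{equation}

\begin{Proposition}\label{defh}
We have $\|\Pi-I\|\le CL$. There is a matrix $h$ with $G_r(z)=(z-h)^{-1}\Pi$. Its smallest width $\Gamma$ lies in $[\Gamma_0/2,2\Gamma_0]$, and
\begin{equation}\label{hres}
\sup_{t\ge0}\|e^{-ith}\|\le C,\qquad \int_{\Delta_0}\|(x+iy-h)^{-1}\|^2dx\le\frac C{y+\Gamma}\quad(y>0).
\end{equation}
\end{Proposition}
\begin{proof}
Let $z\in\partial D_{l'}^4$ and $w\in\partial D_l^3$. Then $|z-w|\ge c(\Gamma_l+\Gamma_{l'})$, so (\ref{taylor}) gives $\|p_l(w)-p_{l'}(z)\|\le CL|z-w|$. By (\ref{key}) with $b=p_{l'}(z)$,
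\[
G_r(z)=M_{l'}(z)^{-1}\big(\Pi+O(L)\big).
\]
Integrating over $\partial D_{l'}^4$ and summing over $l'$, we get $\Pi=\Pi^2+O(L)$. The argument principle gives
\[
N=\sum_l\oint_l\tr(M_l^{-1}M_l')\,dw=\tr\Pi+O(L).
\]
Each eigenvalue of $\Pi$ is within $O(L)$ of $0$ or $1$, and the trace forces all of them to be near $1$. Since $\|\Pi\|\le C$, it follows that $\|\Pi^{-1}\|\le C$. Hence $\Pi-I=\Pi^{-1}(\Pi^2-\Pi)=O(L)$.

Let $\mathcal E$ be the space of functions
\[
t\mapsto\sum_l\oint_le^{-iwt}M_l(w)^{-1}u_l(w)\,dw,\qquad u_l:D_l^4\to\cP\ \text{holomorphic}.
\]
Such a function depends only on the principal parts of the $M_l^{-1}u_l$. By the local Smith form, the possible principal parts at a zero of $\det M_l$ form a space whose dimension is the order of that zero. So $\dim\mathcal E\le N$. Evaluation at $t=0$ maps $\mathcal E$ onto $\cP$ because $\Pi$ is invertible, and it is therefore bijective. As $\mathcal E$ is invariant under $d/dt$, it consists of the functions $e^{-ith}u$, $u\in\cP$, for some matrix $h$. In particular
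\[
e^{-ith}\Pi=\sum_l\oint_le^{-iwt}M_l(w)^{-1}dw .
\]
This gives the first bound in (\ref{hres}) and, by the Laplace transform, $G_r=(z-h)^{-1}\Pi$. The eigenvalues of $h$ are the zeros found above, which gives the claim about $\Gamma$. Finally $\|G_r(z)\|\le C/d(z)$ for $\Im z>0$, and (\ref{res}) completes the proof.
\end{proof}

Now take $z=x+iy\in\Omega$ and $b=A+\Sigma(z)$ in (\ref{key}). For $w\in\partial D_l^3$ we have $|z-w|\ge y+\frac23\Gamma_l$ and $|z-x_l-i\gamma|\le5|z-w|$. So $\|p_l(w)-b\|\le Cm(|z-w|)+\gamma$. Since $m(s)/s$ is nonincreasing, we obtain the factorization
\begin{equation}\label{fact}
M(z)=(I+E(z))(z-h),\qquad \|E(z)\|\le C\,\frac{m(y+\Gamma_0)+\gamma}{y+\Gamma_0}\le C\Big(L+\frac\gamma{y+\Gamma_0}\Big).
\end{equation}
At $z=i\e$ we have $M(z)=O(\e)$, and (\ref{fact}) gives $h=A+\Sigma(i0)+O(m(\e)+\gamma)$.

If $\eta<1$, this $h$ is the one in the theorem. Here $\gamma\le m(s)/L_0$ for all $s\ge\gamma$. If $\eta\ge1$, we let $\gamma\to0$ along a sequence for which $h$ and $\Pi$ converge, and keep the same letters for the limits. The bounds (\ref{hres}) survive the limit. In both cases (\ref{hexp}) holds and, for a suitable $C_1$,
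\begin{equation}\label{E}
\|E(z)\|\le Cm(y)/y\ \text{ on }\Omega,\qquad \|E(z)\|\le\tfrac12\ \text{ on $\Omega$ if $\eta\ge1$ or $\Gamma_*>0$.}
\end{equation}

\noindent{\bf Remark.} If $N=1$ and $\eta\le1$, then $h=\omega_1$. Let $x_0$ solve $x_0=A+\Re\Sigma(x_0+i0)$; this is the prescription of \cite{CS,CJN}. Then $|x_1-x_0|\le m(|x_1-x_0|+\gamma)\le L(|x_1-x_0|+\gamma)$, so $h=A+\Sigma(x_0+i0)+O(\gamma)$. Our condition on $\Gamma$ for $\eta<1$ is therefore implied by that of \cite{CS}.

\subsection{Exponential decay}\label{S42}
Choose an almost analytic extension $\tilde g\in C_c^\infty(\Delta_0+i(-y_0,y_0))$ of $g$. We take it equal to $1$ in a complex neighbourhood of $0$, with $|\dbar\tilde g|\le C_k|\Im z|^k$ for every $k$. Put $y=1/\max(t,1)$. Let $Z$ be $I$, or $\Pi$ when $\eta>1$, and put $D(z)=G(z)-(z-h)^{-1}Z$. The Cauchy--Pompeiu formula in the half-plane $\Im z<y$, applied to $H$ and to $h$, gives
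\begin{equation}\label{CP}
T_g(t)-e^{-ith}Z=\frac i{2\pi}\int_{\RR+iy}e^{-izt}\tilde g\,D\,dz-\frac1\pi\iint_{\Im z<y}e^{-izt}(\dbar\tilde g)\,D\,d^2z .
\end{equation}
On the support of $\nabla\tilde g$ we have $|z|\ge c$. There $D=O(\e^2)$, because $\Sigma$, $h-A$ and $Z-I$ are $O(\e^2)$. The last term in (\ref{CP}) is therefore $O(\e^2\ta^{-k})$ for every $k$. The line integral vanishes unless $y=1/t<y_0$, which we now assume.

In this subsection take $Z=I$, and put $G_h=(z-h)^{-1}$. By (\ref{fact}), $D=-GE$. Since $G'=-G(I-\Sigma')G$ and $G_h'=-G_h^2$,
\[
D'=G\Sigma'G-GD-DG_h .
\]
By (\ref{cauchy}) and (\ref{E}), $\|D'\|\le C(m(y)/y)(\|G\|^2+\|G_h\|^2)$ on the line. We claim that
\begin{equation}\label{L2}
\int_{\Delta_0}\big(\|G(x+iy)\|^2+\|G_h(x+iy)\|^2\big)dx\le\frac C{y+\Gamma_*}.
\end{equation}
For $G_h$ this follows from (\ref{hres}). If $\Gamma_*>0$, then $\|G\|\le2\|G_h\|$ by (\ref{E}). If $\Gamma_*=0$, we use the spectral theorem, which gives $\int_\RR\|G(x+iy)\|^2dx\le\pi N/y$.

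One integration by parts now bounds the line integral in (\ref{CP}) by
\[
\frac Ct\Big(\e^2+\frac{m(y)}{y(y+\Gamma_*)}\Big)\le C\,\frac{\e^2t^{1-\eta_1}}{1+\Gamma_*t}.
\]
Thus, for every $\eta>0$,
\begin{equation}\label{low}
\|T_g(t)-e^{-ith}\|\le C\e^2\ta^{1-\eta_1}(1+\Gamma_*t)^{-1}.
\end{equation}
This is part a) for $\eta\le1$. Part b) follows, since
\[
\|T(t)-T_g(t)\|\le\|(I-g(H))^{1/2}P\|^2=\|I-T_g(0)\|\le C\e^2 .
\]

For part c), let $\mathcal H'$ be the smallest subspace that reduces $H$ and contains $\cP$. On its orthogonal complement $H$ agrees with $QHQ$. On $\mathcal H'$ the spectral type and multiplicity of $H$ are those of the matrix measure whose Cauchy transform is $G$. Under either assumption in c) we have $G=(z-h)^{-1}(I+E)^{-1}$ on $\Omega$, with $\|E\|\le\frac12$. So this measure is absolutely continuous in $\Delta$ away from the real eigenvalues of $h$. Such an eigenvalue $\lambda$ is semisimple because $e^{-ith}$ is bounded. Hence $P1_{\{\lambda\}}(H)P=\lim_{y\downarrow0}iyG(\lambda+iy)$ has the same rank as the spectral projection of $h$ at $\lambda$. This proves c).

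\subsection{Proof of Theorem~\ref{T1} a) for regularity $\eta>1$}
Take $Z=\Pi$, so that $\|Z-I\|\le CL\le C\e^2$. We return to $\gamma>0$ and estimate
\[
J_\gamma=\int_{\RR+iy}e^{-izt}\tilde g(z)\big[(z-f(z))^{-1}-G_r(z)\big]dz
\]
uniformly in $\gamma$. Since $(z-f(z))^{-1}=G(z+i\gamma)$, the line integral in (\ref{CP}) is the limit of $J_\gamma$ along our sequence.

For $z=x-iv$ with $x\in\Delta_0$ and $0<v\le y_0$, put
\[
f_0(z)=\sum_{k=0}^n\frac{f^{(k)}(\bar z)}{k!}(z-\bar z)^k,\qquad\text{so that}\qquad \dbar f_0=\frac{f^{(n+1)}(\bar z)}{n!}(z-\bar z)^n .
\]
By (\ref{cauchy}), $\|\dbar f_0\|\le C\e^2v^{\eta-1}$. Taylor's formula gives $\|(f-p_l)^{(k)}(\bar z)\|\le C\e^2\Gamma_l^{\eta-k}$ for $z\in D_l^4$ and $k\le n$. Hence $\|f_0-p_l\|\le C\e^2\Gamma_l^\eta$ on $D_l^4$.

Choose $\chi_l\in C_c^\infty(D_l^4)$ equal to $1$ on $D_l^3$, with $0\le\chi_l\le1$ and $|\nabla\chi_l|\le C/\Gamma_l$. Define $\tilde f=f$ for $\Im z\ge0$, and $\tilde f=f_0+\sum_l\chi_l(p_l-f_0)$ for $\Im z<0$. Then $\tilde f$ is Lipschitz, $\tilde f=p_l$ on $D_l^3$, and
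\[
\|\dbar\tilde f(x-iv)\|\le C\e^2v^{\eta-1},\qquad \|\tilde f(x-iv)-f(x)\|\le C\e^2v .
\]
By (\ref{dist}) and (\ref{res}), $\tilde G=(z-\tilde f(z))^{-1}$ exists in the lower half-plane outside the discs $D_l^2$, and $\|\tilde G\|\le C/d(z)$ there.

The function $\tilde D=\tilde G-G_r$ extends holomorphically to each $D_l^3$, because the poles cancel. It is thus Lipschitz on the support of $\tilde g$. We have $\dbar\tilde D=\tilde G(\dbar\tilde f)\tilde G$ in the lower half-plane outside these discs, and $\dbar\tilde D=0$ elsewhere. As before, $\tilde D=O(\e^2)$ on the support of $\dbar\tilde g$. Stokes' theorem and (\ref{res}) give, for every $k$,
\[
\|J_\gamma\|\le C_k\e^2t^{-k}+C\e^2\int_0^\infty\frac{e^{-vt}v^{\eta-1}}{v+\Gamma_0}\,dv\le C\e^2\min\big(t^{1-\eta},\,\Gamma_0^{-1}t^{-\eta}\big).
\]
Letting $\gamma\to0$ proves (\ref{main}). The proof of Theorem~\ref{T1} is complete. \qed

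\section{Arbitrary multiplicity}\label{S5}
Put $U(t)=e^{-itH}$. The \emph{memory} of $T$ is the function
\[
c(t,s)=T(t+s)-T(t)T(s)=PU(t)QU(s)P,\qquad t,s\ge0 .
\]
We say that a function of $(t,s)$ has \emph{size at most $\delta$} if it can be written as
\begin{equation}\label{size}
a\,U_1(t)\,\kappa\,U_2(s)\,b,\qquad \|a\|\le1,\quad\|b\|\le1,\quad\|\kappa\|\le\delta,
\end{equation}
where $U_1,U_2$ are strongly continuous unitary groups on auxiliary Hilbert spaces $\mathcal H_1,\mathcal H_2$.

Size is countably subadditive. Indeed, if $\delta=\sum\delta_j$, take direct sums of the groups, multiply $a_j$ and $b_j$ by $(\delta_j/\delta)^{1/2}$, and multiply $\kappa_j$ by $\delta/\delta_j$. Theorem~\ref{T2} is the combination of Propositions~\ref{memory} and \ref{stab}.

\subsection{Estimate of the memory}
\begin{Proposition}\label{memory}
Under the hypotheses of Theorem~\ref{T2}, $c$ has size at most $C\e^2$, with $C$ depending only on $\eta,K,\Delta$.
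\end{Proposition}
\begin{proof}
Say that a function $\Psi(s)$, $s\ge0$, has \emph{type $\lambda$} if $\Psi(s)=\kappa U_2(s)b$ for some strongly continuous unitary group $U_2$, with $\|\kappa\|\|b\|\le\lambda$. Types add under sums. If $\Phi$ and $\Psi$ have types $\lambda$ and $\lambda'$, then $\Phi(t)^*X\Psi(s)$ has size at most $\lambda\lambda'\|X\|$.

Choose $\chi,g_1\in C_c^\infty(\Delta)$ with values in $[0,1]$, such that $g_1=1$ near $0$ and $\chi=1$ on the support of $g_1$. Split $Q=J^2+\chi(B)Q$, where $J=(1-\chi(B))^{1/2}Q$.

We have $Jg_1(A\oplus B)=0$ and $\|H-A\oplus B\|\le K\e$, so $\|Jg_1(H)\|\le C\e$. Also $\|(I-g_1(H))P\|\le C\|HP\|\le C\e$. Hence
\[
JU(\pm s)P=Jg_1(H)\,U(\pm s)P+JU(\pm s)\,(I-g_1(H))P
\]
has type $C\e$. So $PU(t)J^2U(s)P$ has size at most $C\e^2$.

For the other part, Duhamel's formula gives
\begin{equation}\label{duh}
PU(t)\chi(B)QU(s)P=-\int_0^t\!\!\int_0^sT(t-u)\,\phi(u+v)\,T(s-v)\,dv\,du ,
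\end{equation}
where, by Stone's formula,
\[
\phi(u)=V^*\chi(B)e^{-iuB}V=-\frac1\pi\int e^{-iux}\chi(x)\Im\Sigma(x+i0)\,dx .
\]
By {\bf(H2)}, a smooth dyadic partition of unity gives $\phi=\sum_{j\ge0}\phi_j$, where $\phi_j$ is supported in $|u|\le\tau_j:=2^{j+1}$ and $\sup\|\hat\phi_j\|\le C\e^2\tau_j^{-\eta}$. By Plancherel's theorem, the operator $X_j$ with kernel $\phi_j(u+v)$ on $L^2((0,\tau_j);\cP)$ has norm at most $C\e^2\tau_j^{-\eta}$. The contribution of $\phi_j$ to (\ref{duh}) is $-\Psi_j^-(t)^*X_j\Psi_j^+(s)$, where
\[
(\Psi_j^\pm(s)\psi)(v)=1_{v<s}\,T(\pm(s-v))\psi,\qquad \psi\in\cP,\quad 0<v<\tau_j .
\]

Write $1_{v<s}=1-1_{v\ge s}$. The first resulting term is $PU(\mp v)\,U(\pm s)\psi$, which has type $\tau_j^{1/2}$. The second is the restriction to $(0,\tau_j)$ of the translate by $s$ of the function $1_{(0,\tau_j)}(v)T(\mp v)\psi$ in $L^2(\RR;\cP)$. It also has type $\tau_j^{1/2}$. So (\ref{duh}) has size at most $C\e^2\sum_j\tau_j^{1-\eta}\le C\e^2$.
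\end{proof}

\subsection{An invariant subspace}
We use the commutant lifting theorem \cite[Theorem II.2.3]{SF} in the following form. Let $\mathsf V'$ and $\hat{\mathsf V}$ be isometries, and let $P^\perp$ be an orthogonal projection with $P^\perp\hat{\mathsf V}=P^\perp\hat{\mathsf V}P^\perp$. If $\mathsf H=P^\perp\mathsf H$ is bounded and $\mathsf H\mathsf V'=P^\perp\hat{\mathsf V}\mathsf H$, then $\mathsf H=P^\perp\mathsf B$ for some $\mathsf B$ with $\mathsf B\mathsf V'=\hat{\mathsf V}\mathsf B$ and $\|\mathsf B\|=\|\mathsf H\|$. Combining a distance estimate with a Riesz projection, as we do next, is familiar from the perturbation theory of nest algebras \cite{Da}.

\begin{Lemma}\label{inv}
There is an absolute constant $0<\beta<1$ with the following property. Let $\cV(t)$ be a strongly continuous semigroup of isometries on a Hilbert space $\cK$. Let $0\le Y\le I$ be invertible, with $\|Y-Y^2\|\le\beta$. Suppose that $\cV(t)$ is contractive for the norm $|\xi|=\|Y^{-1/2}\xi\|$. Then there is a closed invariant subspace $\cM$ such that
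\[
|\xi|\le2\|\xi\|\quad(\xi\in\cM),\qquad \dist(\xi,\cM)\le\tfrac1{10}|\xi|\quad(\xi\in\cK).
\]
The distance is measured in the norm $\|\cdot\|$.
\end{Lemma}
\begin{proof}
The cogenerator $\mathsf V=I-2\int_0^\infty e^{-t}\cV(t)\,dt$ is an isometry for $\|\cdot\|$ and a contraction for $|\cdot|$. It has the same closed invariant subspaces as the semigroup \cite[III.8, III.9]{SF}.

Let $\mathsf V'$ on $\cK'\supset(\cK,|\cdot|)$ be the minimal isometric dilation of this contraction. Let $\Theta$ be the orthogonal projection of $\cK'$ onto $\cK$, regarded as a map into $(\cK,\|\cdot\|)$. Then $\Theta\mathsf V'=\mathsf V\Theta$ and $\Theta\Theta^*=Y$. So $\Lambda=\Theta^*\Theta$ satisfies
\[
0\le\Lambda\le I,\qquad \|\Lambda-\Lambda^2\|\le\beta,\qquad \mathsf V'^*\Lambda\mathsf V'=\Lambda .
\]

Let $\hat{\mathsf V}$ on $\hat\cK$ be the minimal unitary extension of $\mathsf V'$, and let $P^\perp$ project onto $\hat\cK\ominus\cK'$. The formula $\langle\hat\Lambda\hat{\mathsf V}^{-k}\zeta,\hat{\mathsf V}^{-k}\zeta'\rangle=\langle\Lambda\zeta,\zeta'\rangle$, for $\zeta,\zeta'\in\cK'$ and $k\ge0$, consistently defines an operator $0\le\hat\Lambda\le I$. It commutes with $\hat{\mathsf V}$ and compresses to $\Lambda$.

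The operator $\mathsf H=P^\perp\hat\Lambda|_{\cK'}$ satisfies $\mathsf H\mathsf V'=P^\perp\hat{\mathsf V}\mathsf H$. Since $\hat\Lambda^2\le\hat\Lambda$, we also have $\mathsf H^*\mathsf H\le\Lambda-\Lambda^2\le\beta$. Let $\mathsf B$ be its lifting. Then $\hat\Lambda|_{\cK'}-\mathsf B$ maps $\cK'$ into itself, commutes with $\mathsf V'$, and lies within $\sqrt\beta$ of $\Lambda$. Let $e$ be its Riesz projection for the circle $|z-1|=\frac12$. For small $\beta$ this is an idempotent that commutes with $\mathsf V'$, and $\|e-\Lambda\|\le C\sqrt\beta$.

Put $\cM=\Theta\Ran e$, which is invariant under $\mathsf V$. For $\zeta\in\Ran e$,
\[
\|\Theta\zeta\|^2=\langle\Lambda\zeta,\zeta\rangle\ge\tfrac14\|\zeta\|_{\cK'}^2\ge\tfrac14|\Theta\zeta|^2 .
\]
So $\cM$ is closed and the first inequality holds. Since $\|\Theta(I-\Lambda)\|^2=\|\Lambda(I-\Lambda)^2\|\le\beta$, we have $\|\Theta-\Theta e\|\le C\sqrt\beta\le\frac1{10}$. Applying this to $\xi\in\cK\subset\cK'$ gives the second inequality.
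\end{proof}

\subsection{Construction of the semigroup}
\begin{Proposition}\label{stab}
Let $U(t)$ be any strongly continuous unitary group, $P$ any orthogonal projection, and $T(t)=PU(t)P$. If the memory of $T$ has size at most $\delta$, there is a strongly continuous contraction semigroup $S$ on $\Ran P$ with $\sup_{t\ge0}\|T(t)-S(t)\|\le C\delta$. The constant $C$ is absolute.
\end{Proposition}
\begin{proof}
We may assume that $\delta$ is positive and small. Write $c$ as in (\ref{size}). On $\mathcal H\oplus\mathcal H_2$ put
\[
\cV(t)=U(t)\oplus U_2(t),\qquad \iota\psi=(\psi,b\psi)\quad(\psi\in\cP),\qquad \ell(x,x')=Px .
\]
Let $\cK$ be the closed span of the vectors $\cV(s)\iota\psi$, $s\ge0$. We restrict $\cV$ and $\ell$ to $\cK$. Then $\cV$ is a semigroup of isometries, $T(t)=\ell\cV(t)\iota$, and $\cK$ is the direct sum of $\ker\ell$ and $\iota\cP$. For $\xi=(x,x')\in\cK$,
\begin{equation}\label{out}
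\ell\cV(t)\xi=PU(t)\ell\xi+aU_1(t)\kappa x',\qquad t\ge0,
\end{equation}
since for $\xi=\cV(s)\iota\psi$ this is the definition of $c$.

\emph{A decreasing quadratic form.} Let $X[\xi]$ be the minimum of $\|\zeta\|^2+\|\zeta'\|^2$ over all $(\zeta,\zeta')\in\mathcal H\oplus\mathcal H_1$ with
\[
PU(t)\zeta+aU_1(t)\zeta'=\ell\cV(t)\xi\quad\text{for all }t\ge0 .
\]
By (\ref{out}) these pairs form the coset of $(\ell\xi,\kappa x')$ modulo a fixed closed subspace. So $X[\xi]=\langle X\xi,\xi\rangle$ for a bounded operator $X\ge0$. If $(\zeta,\zeta')$ is admissible for $\xi$, then $(U(s)\zeta,U_1(s)\zeta')$ is admissible for $\cV(s)\xi$. Together with the case $t=0$ of the constraint, this gives
\begin{equation}\label{X}
X[\cV(s)\xi]\le X[\xi],\qquad \tfrac12\|\ell\xi\|^2\le X[\xi]\le\|\ell\xi\|^2+\delta^2\|\xi\|^2 .
\end{equation}

Thus $X[\xi]\le\delta^2\|\xi\|^2$ on $\ker\ell$, and $X[\xi]\ge\frac14\|\xi\|^2$ on $\iota\cP$. For $\delta^2<\lambda<\frac14$, $\xi_0\in\ker\ell$ and $\xi_1\in\iota\cP$ we get
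\[
\Re\langle(X-\lambda)(\xi_0+\xi_1),\xi_1-\xi_0\rangle\ge c_\lambda(\|\xi_0\|^2+\|\xi_1\|^2),\qquad c_\lambda>0.
\]
So $X-\lambda$ is bounded below, and $X$ has no spectrum in $(\delta^2,\frac14)$. If $\delta\le\beta/2$, the operator $Y=(I+\beta\delta^{-2}X)^{-1}$ therefore satisfies the hypotheses of Lemma~\ref{inv}. Let $\cM$ be the resulting subspace. On $\cM$ we have $X[\xi]\le3\beta^{-1}\delta^2\|\xi\|^2$, and hence
\begin{equation}\label{ellM}
\|\ell\xi\|\le C\delta\|\xi\|,\qquad\xi\in\cM .
\end{equation}

\emph{The quotient semigroup.} For $\xi\in\cK$ the vector $\xi_0=\xi-\iota\ell\xi$ lies in $\ker\ell$, so $|\xi_0|\le\sqrt2\|\xi_0\|\le4\|\xi\|$. By Lemma~\ref{inv}, $\dist(\xi,\cM+\iota\cP)\le\frac25\|\xi\|$. Thus $\cM+\iota\cP$ is dense.

If $\xi=\mu+\iota\psi$ with $\mu\in\cM$, then (\ref{ellM}) gives $\|\psi-\ell\xi\|\le C\delta(\|\xi\|+\|\psi\|)$. For small $\delta$ the sum is therefore direct and closed, and so equals $\cK$. The map $\pi\xi=\psi$ satisfies $\|\pi-\ell\|\le C\delta$. Put $S_0(t)=\pi\cV(t)\iota$. As $\cM=\ker\pi$ is invariant, $\pi\cV(t)=S_0(t)\pi$. So $S_0$ is a strongly continuous semigroup, and
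\[
\|S_0(t)-T(t)\|=\|(\pi-\ell)\cV(t)\iota\|\le C\delta .
\]

\emph{Contractivity.} The semigroup $\cV$ also preserves $\|x\|^2+\delta\|x'\|^2$. Hence $S_0$ is contractive for the Hilbert norm
\[
\|\psi\|_*^2=\inf\{\|x\|^2+\delta\|x'\|^2:\ (x,x')\in\cK,\ \pi(x,x')=\psi\}.
\]
Taking $(x,x')=\iota\psi$ gives $\|\psi\|_*^2\le(1+\delta)\|\psi\|^2$. Conversely, if $\pi(x,x')=\psi$, then
\[
\|\psi\|\le(1+C\delta)\|x\|+C\delta\|x'\|\le(1+C'\delta)(\|x\|^2+\delta\|x'\|^2)^{1/2}.
\]
So $\|\psi\|_*=\|\mathsf R\psi\|$ with $\mathsf R>0$ and $\|\mathsf R-I\|\le C\delta$. The semigroup $S=\mathsf RS_0\mathsf R^{-1}$ has the required properties.
\end{proof}

\section{Examples and applications}\label{S6}

\subsection{Examples}
Both examples are Friedrichs models on $\CC^N\oplus L^2(\RR;\CC^N)$, with $H_0=0\oplus x$, $QWQ=0$ and $(QWP\psi)(x)=\rho(x)^{1/2}\psi$. Then $F(z)=\int\rho(x)(z-x)^{-1}dx$ and $\|QWP\|^2=\|\int\rho\|$.

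\begin{proof}[Proof of Proposition~\ref{sharp} (i)]
Take $PWP=0$ and the Lorentzian $\e^2\rho(x)=bs^2/(\pi(x^2+s^2))$. The Laplace transform of $T$ is $(p+s)/(p^2+sp+bs)$. Hence
\[
T(t)=\frac{\lambda_2e^{-\lambda_1t}-\lambda_1e^{-\lambda_2t}}{\lambda_2-\lambda_1},\qquad \lambda_1+\lambda_2=s,\quad\lambda_1\lambda_2=bs,\quad0<\lambda_1<\lambda_2<s .
\]
With $\tau=1/s$, the mean value theorem gives
\[
T(2\tau)^2-T(\tau)T(3\tau)=\frac{bs}{e}\Big(\frac{e^{-\lambda_1\tau}-e^{-\lambda_2\tau}}{\lambda_2-\lambda_1}\Big)^2\ge\frac{b}{e^3s}.
\]
The left side vanishes when $T$ is replaced by $Ze^{-i\omega t}$. If the error at the three times is at most $\delta\le1$, the left side is therefore at most $6\delta$. Since $6e^3<125$, the claim follows.
\end{proof}

This example has three consequences. In each of them $W$ depends on $\e$; for non-exponential laws with fixed Schr\"odinger operators see \cite{DJN}.

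\smallskip
\noindent(1) With $b=\e^2s^\eta$, the hypotheses hold with $K$ depending only on $\eta$. The error at times $t\sim1/s$ is at least $c\e^2t^{1-\eta}$. The spectral density of $T$ is $bs^2/(\pi|x^2+isx-bs|^2)$, so $|T-T_g|\le Cbs^2$ and the cutoff is irrelevant for small $s$. Thus the factor $\e^2t^{1-\eta}$ in (\ref{main}) is optimal for every $\eta>0$.

\smallskip
\noindent(2) Let $\varpi$ be any concave modulus of continuity with $\varpi(s)/s\to\infty$ as $s\to0$. Choose $s$ so that $b=\e^2\varpi(s)$ equals $s/5$. Then $F$ has modulus of continuity $2\varpi$, while the error is at least $1/625$ for all small $\e$. So Lipschitz continuity cannot be weakened in the first case of Theorem~\ref{T1} b).

\smallskip
\noindent(3) For $\varpi(s)=s^\eta$ with $\eta<1$, the golden rule width in (2) is $-\Im\Sigma(i0)=b=c\,\e^{2/(1-\eta)}$. So the threshold in Theorem~\ref{T1}, and in \cite{CS}, has the correct order.

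\begin{proof}[Proof of Proposition~\ref{sharp} (ii)]
We use the classical reason why a Lipschitz function need not be operator Lipschitz; see \cite{Pe} and its references. For $1\le j,k\le N$ put $X_{jk}=i/(\pi(j-k))$ if $j\ne k$, and $X_{jj}=0$. Then $X=X^*$, and $\|X\|\le1$ by Hilbert's inequality. Let
\[
F(z)=\frac I{z+i}+\frac{z^{1+i}}{(z+i)^3}\,X,\qquad PWP=\diag(\mu_j),\qquad\mu_j=e^{-\pi j}.
\]
In the upper half-plane $|z^{1+i}|\le|z+i|$, so $\Im F\le0$. Also $F$ and $F'$ are bounded by an absolute constant, and $zF(z)\to I$ at infinity. So $F$ is of the form above with $\int\rho=I$.

Denote divided differences by square brackets. The Feshbach formula gives
\[
\int_0^\infty\!\!\int_0^\infty e^{izt+iws}c(t,s)\,dt\,ds=G(z)\,\Sigma[z,w]\,G(w).
\]
Fix $y>0$ and put $z_j=\e(\mu_j+iy)$. The matrix
\[
\Xi=(\e y)^2\int_0^\infty\!\!\int_0^\infty e^{-\e y(t+s)}e^{itA}c(t,s)e^{isA}\,dt\,ds
\]
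has norm at most $\sup\|c\|$. For $j\ne k$, its $(j,k)$ entry is that of $(\e y)^2G(z_j)\Sigma[z_j,z_k]G(z_k)$. As $\e\to0$, the $j$-th row and column of $\e yG(z_j)$ tend to $-i$ times the $j$-th unit vector. With $\varphi(z)=z^{1+i}$ it follows that
\[
\e^{-2}\,\Xi_{jk}=-i\,\e^{i}X_{jk}\,\varphi[\mu_j+iy,\mu_k+iy]+o(1).
\]

Now let $y\to0$. For $j$ even and $k$ odd, $\varphi[\mu_j,\mu_k]=(\mu_j+\mu_k)/(\mu_j-\mu_k)$. This has modulus at least $1$ and the sign of $k-j$. The corresponding entries $X_{jk}\varphi[\mu_j,\mu_k]$ thus have a common argument and moduli at least $1/(\pi|j-k|)$. Testing this block on constant vectors gives
\[
\liminf_{\e\to0}\ \e^{-2}\sup\|c\|\ge c\log N .
\]
Finally, if a semigroup is uniformly within $\delta$ of $T$, then $\sup\|c\|\le3\delta+\delta^2$.
\end{proof}

The direct sum of these models over $N$ shows that Theorem~\ref{T2} is false for $\eta=1$ and $N=\infty$. We do not know the exact growth in $N$ of the best constant at $\eta=1$.

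\subsection{Remarks on applications}
\begin{proof}[Proof of Proposition~\ref{local}]
Put $R_0=(z-H_0)^{-1}Q$ and $R=(z-B)^{-1}Q$. We have $WP=c\,\w\mathcal W\w P$, which gives {\bf(H1)}. We also have $WR_0=\w\mathcal W\w((z+c)R_0-Q)$. The resolvent identity $R=R_0+\e RWR_0$ then gives
\begin{equation}\label{neumann}
\w R\w=\w R_0\w\,\big[I-\e\mathcal W\big((z+c)\w R_0\w-\w Q\w\big)\big]^{-1}.
\end{equation}
The Neumann series converges in the algebra $\Lip_\eta$ for small $\e$. This proves {\bf(H2)} and the absolute continuity of $B$.

For (\ref{data}), repeat the argument of \S\ref{S42} with $\mathcal D=\w\big((z-H)^{-1}-G_hP\big)\w$ in place of $D$. Use the identity
\begin{equation}\label{full}
(z-H)^{-1}=R+(P+RV)\,G\,(P+V^*R).
\end{equation}
On the support of $\nabla\tilde g$ we have $\mathcal D=O(1)$. On the line $\Im z=y$, Cauchy's estimate and the inequality $2\e\|G\|\le1+\e^2\|G\|^2$ give
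\[
\|\mathcal D'\|\le C\Big(\|D'\|+y^{\eta_1-1}+\big(\e+m(y)/y\big)\|G\|^2\Big).
\]
An integration by parts and (\ref{L2}) finish the proof.
\end{proof}

The condition on $W$ in Proposition~\ref{local} is part of condition (W2) of \cite{CS}. The local decay hypothesis (H4) of that paper, with rate $t^{-1-\eta}$, implies our condition on $H_0$ by the Laplace transform, after shrinking $\Delta$. (If $\eta$ is an integer, it does so for every smaller exponent.) Our hypotheses on $H_0$ and $W$ are thus weaker than those of \cite{CS}. As an illustration, consider $H_0=-\nabla^2\oplus H_1$, where $H_1$ has a degenerate isolated eigenvalue at the threshold $0$. With a sufficiently strong weight one has $\eta=1/2$ in three dimensions and $\eta=3/2$ in five.

Under (H4) and $\Gamma_*>0$, the bound $\|\w e^{-itH}g(H)\w\|\le C_\e\ta^{-1-\eta}$ of \cite{CS} also extends to every finite $N$. To see this, consider the algebra of Fourier transforms of kernels that are $O(\ta^{-1-\eta})$. Near the support of $g$, the boundary values of $\w R_0\w$ agree with an element of this algebra. By (\ref{neumann}), the same is true of $\w R\w$ and $M$. Wiener's lemma holds in the algebra, because the $k$-th convolution power of a kernel $u$ has norm at most $k^{2+\eta}\|u\|\|u\|_{L^1}^{k-1}$. Since $\det M(x+i0)\ne0$ by (\ref{E}), the same is true of $G$. The bound now follows from (\ref{full}) and Stone's formula. We have not tracked the dependence of $C_\e$ on $\e$.

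\end{document}
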